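# The optimal range of Sobolev solvability for fully nonlinear parabolic equations under relaxed convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krylov proved that fully nonlinear parabolic equations satisfying a relaxed convexity condition and a VMO condition are solvable in $W^{1,2}_p$ for $p>d+2$. We show that solvability for this class holds exactly above a critical exponent $p_0(d,\delta)$, where $\delta$ is the ellipticity constant. We prove that $p_0\le d-1+2/(1+\delta)$, with equality for $d=1$, and that $d+1-p_0$ is of order $\delta$ in every dimension. We also show that, unlike in the linear theory, the VMO condition in time cannot be replaced by measurability.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^d$ be a bounded $C^{1,1}$ domain, $\Pi=(0,T)\times\Omega$, and $\delta\in(0,1]$. Write $z=(t,x)$ and
$$Q_r(z_0)=(t_0-r^2,t_0)\times B_r(x_0),\qquad C_r(z_0)=(t_0-r^2,t_0+r^2)\times B_r(x_0).$$
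We denote the parabolic boundary by $\partial'$ and the average of $h$ over $Q$ by $(h)_Q$. The space $\mathring W^{1,2}_p(\Pi)$ consists of the functions in $W^{1,2}_p(\Pi)$ that vanish on $\partial'\Pi$.

Let $\mathbb S_\delta$ be the set of symmetric matrices with eigenvalues in $[\delta,\delta^{-1}]$. Coefficients $a$ always take values in $\mathbb S_\delta$. Put
$$L_aw=w_t-a:D^2w,\qquad \mathcal M^+(M)=\max_{a\in\mathbb S_\delta}a:M.$$
A function $G$ is *$\delta$-elliptic* if $G(M)-G(M')\le\mathcal M^+(M-M')$ for all $M,M'$. Let $\mathcal C_\delta$ be the set of convex $\delta$-elliptic functions vanishing at $0$.

We study
$$u_t=H(u,Du,D^2u,z)\ \text{ a.e. in }\Pi,\qquad u-g\in\mathring W^{1,2}_p(\Pi),\tag{1.1}$$
under the following assumptions.

**(H1)** $H(s,\xi,M,z)$ is measurable in $z$, continuous in $(s,\xi,M)$, and $\delta$-elliptic in $M$.

**(H2)** There are $R_0>0$, functions $b,c,f\ge0$, and a nondecreasing $\omega\ge0$ with $\omega(0+)=0$ such that the following holds. For each $z_0\in(0,T]\times\Omega$, $r\le R_0$ and $s_0\in\mathbb R$, there are $\bar F\in\mathcal C_\delta$ and $\beta\ge0$ with $\int_{Q_r(z_0)\cap\Pi}\beta\le\theta|Q_r|$ and, on $Q_r(z_0)\cap\Pi$,
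$$|H(s,\xi,M,z)-\bar F(M)|\le\big(\beta(z)+\omega(|s-s_0|)\big)|M|+b(z)|\xi|+c(z)|s|+f(z).$$

After time reversal, the hypotheses of Krylov's theorem [1, Theorem 1.9] imply these. In his notation, take $b=c=K_0$, $f=\bar G+N\tau_0$, $\omega=\omega_F$ and
$$\beta(z)=\hat\theta+\sup_{|M|>\tau_0}|F(s_0,M,z)-\bar F(M)|/|M|.$$
Since $F$ and $\bar F$ are Lipschitz in $M$, a finite net in the unit sphere shows that $\beta$ has small average when his two parameters are small.

### Previous results

Krylov [1] solves (1.1) for $p>d+2$, and for $p>d+1$ when $H$ does not depend on $Du$; see also the book [2]. Dong, Krylov and Li [3] obtain $p>d+1$ under stronger structural assumptions. Dong and Krylov [4] prove weighted and mixed-norm estimates, again with exponents above $d+1$. Exponents below $d+1$ by a small, non-explicit amount occur in the maximum principle and in the interior theory [5, 6, 7].

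For linear equations with $d=1$, Dong and Li [8] prove solvability for $|p-2|<c\delta$. They also show that the estimate (1.2) below, in its Dirichlet form, fails at $p=2/(1+\delta)$. They leave the optimal exponent open. The sharp exponent in the *elliptic* maximum principle was recently found in [9, 10].

Linear equations are solvable with coefficients merely measurable in time [11]. For nonlinear equations with such time dependence, there are $C^{1+\alpha}$ estimates [12], and Bernstein's method gives one-sided Hessian bounds (see [13]).

### New results

Let $\mathcal T=(0,1)\times\mathbb R^d/\mathbb Z^d$. Call $p\in(1,\infty)$ *admissible* if there is $N$ such that, for all smooth periodic $a$ and $f\ge0$, the solution of $L_aw=f$, $w(0)=0$, satisfies
$$\|w\|_{L_1(\mathcal T)}\le N\|f\|_{L_p(\mathcal T)}.\tag{1.2}$$
Let $p_0=p_0(d,\delta)$ be the infimum of the admissible exponents.

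**Theorem 1.** *(a) Let $p>p_0$. There is $\theta=\theta(d,\delta,p)>0$ with the following property. Assume (H1), (H2), $f\in L_p(\Pi)$, $g\in W^{1,2}_p(\Pi)$, and one of these conditions:*

- *(i) $\omega\equiv0$, $b\in L_{q_1}(\Pi)$ and $c\in L_{q_2}(\Pi)$, where $\max\{p,(d+2)/j\}\le q_j<\infty$, and $q_j>p$ if $p=(d+2)/j$.*
- *(ii) $p>(d+2)/2$, and $b,c$ are bounded.*

*Then (1.1) has a solution $u\in W^{1,2}_p(\Pi)$. In case (i) it satisfies*
$$\|u\|_{W^{1,2}_p}\le N\big(\|f\|_{L_p}+\|g\|_{W^{1,2}_p}\big),\qquad N=N(d,\delta,p,R_0,\Omega,T,b,c).$$

*(b) Let $1<p\le p_0$. For some $f\in L_p(\Pi)$, the equation $u_t=\mathcal M^+(D^2u)+f$ has no solution in $\mathring W^{1,2}_p(\Pi)$.*

**Theorem 2.** *For all $d\ge1$ and $\delta\in(0,1]$,*
$$\frac{d}{1+\delta+(d-1)\delta^2}+\frac1{1+d\delta}\ \le\ p_0\ \le\ d-1+\frac2{1+\delta}.$$
*In particular, $p_0(1,\delta)=2/(1+\delta)$, and $\delta\le d+1-p_0\le d(d+1)\delta$. Moreover, $p_0\to1$ as $\delta\to1$.*

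For $d\ge2$, Krylov's theorem therefore holds, with no additional hypothesis, for all $p>d-1+2/(1+\delta)$. The exponents that work for every $\delta$ are exactly $p\ge d+1$. Case (i) also allows lower-order coefficients in the scale-critical spaces and, when $p_0<(d+2)/2$, unbounded solutions.

**Corollary.** *For $p>1$, the Aleksandrov estimate $\sup w\le N\|(L_aw)^+\|_{L_p}$ holds on $\mathring W^{1,2}_p(\Pi)$, uniformly in measurable $a$, if and only if $p>\max\{p_0,(d+2)/2\}$.*

For $d=1$ this gives the endpoint left open in [8], namely $\max\{3/2,\,2/(1+\delta)\}$.

**Theorem 3.** *Let $d\ge2$ and $p>8$. There are $\delta>0$ and operators $F(\cdot,t)\in\mathcal C_\delta$, piecewise constant in $t\in[0,1)$ with jumps accumulating only at $1$, with the following properties.*

*(a) The equation $u_t=F(D^2u,t)$ has a solution $u\in W^{1,2}_{\infty,\rm loc}([0,1)\times\mathbb R^d)$ with polynomial initial datum, such that $u$ and $Du$ are bounded on bounded sets, but $D^2u\notin L_p(Q_{1/2}(1,0))$.*

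*(b) No estimate $\|D^2v\|_{L_p}\le N\|v_t-F(D^2v,t)\|_{L_p}$ holds on $\mathring W^{1,2}_p((0,S)\times B_1)$ uniformly in $S<1$.*

In particular, the Evans–Krylov theorem fails for convex operators that are only measurable in time.

We do not determine the value of $p_0$ for $d\ge2$, nor what happens in Theorem 3 for $p\le8$.

## 2. Quoted results

**(F1) Linear theory** [14, Chapter VII], [15]. For smooth coefficients, the Dirichlet and periodic problems with zero data are uniquely solvable in $W^{1,2}_q$, $1<q<\infty$, and the solution operator preserves positivity. For measurable coefficients we use:

- the Aleksandrov–Krylov estimate with right-hand side in $L_{d+1}$;
- the local maximum principle $\sup_{Q_{r'}}|v|\le N\|v\|_{L_1(Q_r)}$, for $r'<r$ and $L_av=0$;
- the global Krylov–Safonov Hölder estimate, for zero data, bounded lower-order coefficients and bounded right-hand side.

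**(F2) The $W^{2,\epsilon}$ estimate.** There are $\epsilon,N>0$, depending only on $d,\delta$, such that a smooth $\phi$ with $|\phi|\le1$ satisfies
$$|\{|D^2\phi|>s\}\cap Q_{1/2}|\le Ns^{-\epsilon}$$
if either $L_a\phi=0$ in $Q_{3/4}$ [1, Theorem 2.3] or $L_a\phi\ge0$ in $C_{3/4}$ [16, 17]. In the second case the cited results give $D^2\phi\ge-sI$ and $\phi_t\le s$ outside a set of this size. The inequality $a:D^2\phi\le\phi_t$ then gives $|D^2\phi|\le Ns$.

**(F3) The Evans–Krylov theorem** [14, 16], as used in [1, Sections 2 and 4]. Let $\bar F\in\mathcal C_\delta$, and let $D$ be $Q_1$ or $Q_1\cap\{x_1>0\}$. Take continuous data on $\partial'D$, vanishing on $\{x_1=0\}$ in the second case. Then $v_t=\bar F(D^2v)$ has a solution $v\in C(\bar D)$ with these data. For some $\alpha=\alpha(d,\delta)>0$, it is of class $C^{2+\alpha}$ on $\overline{D\cap Q_r}$ for $r<1$, and
$$[D^2v]_{\alpha;D\cap Q_{1/2}}\le N\sup_{D\cap Q_{3/4}}|v|.$$

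**(F4) The cut-off equation** [1, Theorem 1.14]. If $H$ satisfies (H1) and $H(s,\xi,0,z)$ is bounded, then for all $n>0$ and $q>d+2$ the equation
$$u_t=\max\{H(u,Du,D^2u,z),\ \mathcal M^+(D^2u)-n\}$$
has a solution in $\mathring W^{1,2}_q(\Pi)$.

We also use the parabolic Sobolev and Poincaré inequalities, the Hardy–Littlewood and Fefferman–Stein theorems [15], and Gehring's lemma for parabolic cylinders [18].

## 3. The critical exponent

### 3.1. The admissible range is open

The following argument adapts the method of Fabes and Stroock [5].

**Lemma 3.1.** *For $p>1$ the following are equivalent.*

*(a) $p$ is admissible.*

*(b) There is $N$ such that, for all smooth $a$ and $0\le f\in C_c^\infty(C_1)$, some smooth $\phi\ge0$ in $C_5$ satisfies $L_a\phi=f$ and $\|\phi\|_{L_1(C_5)}\le N\|f\|_{L_p}$.*

*(c) $p>p_0$.*

*Proof.* Hölder's inequality gives (c)⇒(a). For (a)⇒(b), scale $C_6$ into a period cell and extend $a$ periodically using a cutoff.

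Assume (b), and let $\|f\|_{L_p}=1$. By the local maximum principle, $\phi\le N$ on $C_4\setminus C_{3/2}$. Choose cutoffs $\zeta\in C_c^\infty(C_3)$ with $\zeta=1$ on $C_2$, and $\chi\in C_c^\infty(C_4\setminus\bar C_{3/2})$ with $\chi=1$ on $C_3\setminus C_2$. Then
$$L_a(\zeta\phi)\ge f-N-N\chi|D\phi|,\qquad L_a(\chi^2\phi^2)\le N-\delta\chi^2|D\phi|^2.$$
Thus $W=\zeta\phi-\chi^2\phi^2\in C_c^\infty(C_4)$ satisfies
$$L_aW\ge f-N1_{C_4},\qquad\int W^+\le N.\tag{3.1}$$

Now let $a$ be smooth and periodic. Let $\rho\ge0$ be the periodic solution of
$$-\rho_t-D_{ij}(a^{ij}\rho)=1_{t<1},\qquad \rho=0\ \text{ for }t\ge1.$$
Its mass over a period at time $t$ is $(1-t)^+$. Rescale any cylinder $C_r(z_0)$ with $r\le1$ to $C_1$, and test the equation for $\rho$ with $W$. By (3.1), $\int\rho f\le N\int_{C_4}(1+\rho)$. By duality,
$$\big((1+\rho)^{p'}\big)_{C_r(z_0)}^{1/p'}\le N(1+\rho)_{C_{4r}(z_0)}.$$
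Gehring's lemma bounds $\rho$ in $L_{p'+\epsilon}(\mathcal T)$, with $\epsilon>0$ and the bound independent of $a$. In (1.2) we have $\int_{\mathcal T}w=\int_{\mathcal T}\rho f$. Hence some exponent smaller than $p$ is admissible. ∎

**Proof of Theorem 1(b).** After scaling and translation, assume $\bar C_5\subset\Pi$. Since Lemma 3.1(b) fails, there are smooth $a_k$ and $f_k\ge0$ with $\|f_k\|_{L_p}=1$ whose Dirichlet solutions $\phi_k\ge0$ satisfy $\|\phi_k\|_{L_1}\ge4^k$.

Put $f=\sum2^{-k}f_k$. A solution $u$ would satisfy $L_{a_k}u\ge f\ge2^{-k}f_k$. By (F1), $u\ge2^{-k}\phi_k$ for every $k$, which contradicts $u\in L_1$. ∎

### 3.2. The upper bound for $d=1$

We shift a truncated determinant and integrate in the shift. This idea comes from the elliptic papers [9, 10]; truncated determinants go back to Šverák [19].

Let $2/(1+\delta)<p<2$, and let $w$ be as in (1.2). Put
$$A=w_t,\qquad B=-w_{xx},\qquad m=\max(A,B),\qquad l=\min(A,B).$$
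Since $A+aB=f\ge0$, we have
$$m\ge0,\qquad l\le-\delta m+f/\delta.\tag{3.2}$$

For $s>0$ define
$$w^s(t,y)=\min_{x\in\mathbb R}\{w(t,x)+\tfrac s2(x-y)^2\}.$$
This function is Lipschitz and periodic, with $w^s\le w$ and $w^s(0,\cdot)=0$. Let $\Gamma\subset\mathcal T$ be the set of points $(t,x)$ at which the minimum is attained for some $y$. On $\Gamma$ we have $y=x+w_x/s$ and $s-B\ge0$.

Where $w^s$ is differentiable, the minimizer $x$ is unique and $w^s_t(t,y)=A(t,x)$. The area formula gives
$$\int_{\mathcal T}(s-A)^+(s-B)^+\ge\int_\Gamma(s-A)(s-B)=s\int_{\mathcal T}(s-w^s_t)\ge s^2-s\int_{\mathcal T}A.$$
Since $\int_{\mathcal T}B=0$, the function
$$I_s=(s-A)^+(s-B)^+-s^2+s(A+B)$$
has nonnegative integral over $\mathcal T$. It equals $s(m+l)-s^2$ for $s\le m$, and $ml$ for $s>m$. Therefore
$$\int_0^\infty I_s\,s^{p-3}\,ds=\frac{m^{p-1}}{(p-1)(2-p)}\Big(\frac{2-p}{p}\,m+l\Big).$$
The corresponding integral of $|I_s|$ is at most $N(|A|+|B|)^p$. Fubini's theorem and (3.2) now give
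$$\Big(\delta-\frac{2-p}p\Big)\int_{\mathcal T}m^p\le\frac1\delta\int_{\mathcal T}m^{p-1}f.$$
The constant on the left is positive, so $\|m\|_{L_p}\le N\|f\|_{L_p}$. Since $0\le w\le\int_0^tm\,dt$, the exponent $p$ is admissible.

### 3.3. The upper bound for $d\ge2$

Let $q$ be admissible in dimension one. We show that $q+d-1$ is admissible in dimension $d$.

By positivity of the solution operator and mollification of $a$, in dimension one we have
$$\|v^+\|_{L_1}\le N\big\|\big(v_t-\mathcal M^+(v_{11})\big)^+\big\|_{L_q}\tag{3.3}$$
for periodic $v\in W^{1,2}_\infty$ with $v(0)=0$. This extends to Lipschitz $v$ that are uniformly semiconvex in $x_1$, with $v_{11}$ understood pointwise a.e. Indeed, after mollification in $x_1$, the positive parts on the right are uniformly bounded and converge a.e.

Let $w$ be as in (1.2), write $x=(x_1,x')$, and set
$$v(t,x_1;y)=\max_{x'\in\mathbb R^{d-1}}\{w(t,x_1,x')-\tfrac12|x'-y|^2\}\ge w(t,x_1,y).$$
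For each $y$, (3.3) applies to $v$. At a.e. $(t,x_1)$, every maximizer $x'$ satisfies
$$y=x'-D_{x'}w,\qquad v_t=w_t,\qquad P:=\operatorname{diag}(v_{11},I)-D^2w\ge0.$$
Put $J=I-D^2_{x'}w\ge0$. Since $a:P\ge\delta\operatorname{tr}J$, the equation for $w$ gives
$$v_t-\mathcal M^+(v_{11})\le f+d/\delta-\delta\operatorname{tr}J.$$
Where the left side is positive, it is at most $f+d/\delta$, and $\det J\le N(1+f)^{d-1}$.

Raise (3.3) to the power $q$ and integrate in $y$ over a period. The map $x'\mapsto y$ has Jacobian $\det J$, so the area formula gives
$$\|w\|_{L_1(\mathcal T)}^q\le N\int_{\mathcal T}(1+f)^{q+d-1}.$$
By linearity, $q+d-1$ is admissible. This proves the upper bound in Theorem 2.

For fixed $p>1$, the $W^{1,2}_p$ estimate for the heat operator persists when $\sup|a-I|$ is small. Hence $p_0\to1$ as $\delta\to1$. The lower bound is proved in Section 5.2.

## 4. A priori estimates

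**Lemma 4.1.** *Let $q>p_0$, let $a$ be measurable, and let $w\in W^{1,2}_q(Q_r)$ for all $r<1$. There is $\gamma=\gamma(d,\delta)\in(0,1)$ such that*
$$\|D^2w\|_{L_\gamma(Q_{1/2})}\le N\big(\|w\|_{L_1(Q_1)}+\|L_aw\|_{L_q(Q_1)}\big).\tag{4.1}$$
*If also $w\in C(\bar Q_1)$, $w\in W^{1,2}_\infty(Q_r)$ for $r<1$, and $w=0$ on $\partial'Q_1$, then*
$$\|w\|_{L_1(Q_1)}\le N\|L_aw\|_{L_q(Q_1)}.\tag{4.2}$$
*Here $N=N(d,\delta,q)$.*

*Proof.* We prove (4.1) with $Q_{7/8}$ on the right. By approximation and homogeneity, assume that $a$ and $w$ are smooth on $\mathbb R^{d+1}$ and that the two norms sum to $1$.

Write $L_aw=f_1-f_2$ on $Q_{7/8}$, where $0\le f_i\in C_c^\infty(C_1)$ and $\|f_i\|_{L_q}\le N$. Let $\phi_i$ be given by Lemma 3.1(b). Then $v=w-\phi_1+\phi_2$ solves $L_av=0$ in $Q_{7/8}$ and is bounded in $L_1$. Thus $|v|\le N$ on $Q_{3/4}$, and (F2) applies to $v$.

Let $\Theta$ be smooth, bounded, concave and nondecreasing on $[0,\infty)$, with $\Theta(s)=s$ for $s\le1$. Then $\Theta(\phi_i/m)$ is a supersolution for every $m>0$. By Chebyshev's inequality and (F2),
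$$|\{|D^2\phi_i|>s\}\cap Q_{1/2}|\le N/m+N(m/s)^\epsilon.$$
Taking $m=\sqrt s$ proves (4.1).

For (4.2), first let $a$ be smooth. Approximate $|L_aw|1_{Q_r}$ in $L_q\cap L_{d+1}$ by functions $f$ as in Lemma 3.1(b). The Aleksandrov–Krylov estimate for $\pm w-\phi$ gives
$$\|w\|_{L_1(Q_r)}\le N\|L_aw\|_{L_q(Q_r)}+N\sup_{\partial'Q_r}|w|.$$
Mollification extends this to measurable $a$. Now let $r\to1$. ∎

We next use the sharp function method of [1], with Lemma 4.1 in place of the supremum and $L_{d+1}$ estimates used there. Let $E=(-\infty,0)\times\mathbb R^d$, and let $E_0$ be $E$ or $E\cap\{x_1>0\}$.

**Proposition 4.2.** *Given $p>p_0$ and $K$, there are $\theta_1,N>0$, depending only on $d,\delta,p,K$, with the following property. Let $u\in W^{1,2}_p(E_0)$, with $u=0$ on $\{x_1=0\}$ in the half-space case, and let $0\le h\in L_p(E_0)$. Suppose that for each $Q=Q_r(z_0)$ with $z_0\in\bar E_0$ and $r\le R$, there are $\bar F\in\mathcal C_\delta$ and $0\le\beta\le K$ such that*
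$$\int_{Q\cap E_0}\beta\le\theta_1|Q|,\qquad |u_t-\bar F(D^2u)|\le\beta|D^2u|+h\ \text{ in }Q\cap E_0.$$
*Then $\|D^2u\|_{L_p}\le N\|h\|_{L_p}+NR^{-2}\|u\|_{L_p}$.*

*Proof.* Fix $p_0<q<\bar q<p$ and put $\sigma=1/q-1/\bar q$. In the half-space case, extend $u$ oddly in $x_1$, and extend $h$, $\beta$ and $e=|u_t-\bar F(D^2u)|$ evenly. Linear equations extend under odd reflection, with coefficients still in $\mathbb S_\delta$. Set $U=|D^2u|^\gamma$.

*Step 1: an oscillation estimate.* Let $Q=Q_\rho(z_0)$, $\rho\le R$, either lie in $E_0$ or be centered on the flat boundary. We claim that, if $Q'=Q_{\kappa\rho}(z_1)\subset Q_{\rho/2}(z_0)$, then
$$\inf_{k\in\mathbb R}(|U-k|)_{Q'}\le N\kappa^{-d-2}(e^q)_Q^{\gamma/q}+N\kappa^{\alpha\gamma}(|D^2u|)_Q^\gamma.\tag{4.3}$$
By scaling and approximation, assume $Q=Q_1$ and $u$ smooth, and odd in the boundary case. Let $v$ be given by (F3) with data $u$, extended oddly in the boundary case.

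For some $a$ we have $|L_a(u-v)|=e$. Lemma 4.1 gives
$$\|u-v\|_{L_1(Q_1)}+\|D^2(u-v)\|_{L_\gamma(Q_{1/2})}\le N\|e\|_{L_q(Q_1)}.$$
By Poincaré's inequality and $|u_t|\le e+N|D^2u|$, there is an affine function $\ell(x)$ with
$$\|u-\ell\|_{L_1(Q_1)}\le N\big(\|D^2u\|_{L_1(Q_1)}+\|e\|_{L_q(Q_1)}\big).$$
In the boundary case we may take $\ell$ odd in $x_1$. The local maximum principle and (F3), applied to $v-\ell$, bound the $\alpha$-Hölder seminorm of $|D^2v|$ on $Q_{1/2}$ by the same expression. Taking $k=|D^2v(z_1)|^\gamma$ proves (4.3).

*Step 2: the sharp function.* Fix $\nu\ge2$ and a cylinder $Q'=Q_r(z_1)\subset E$. By symmetry, assume $z_1\in\bar E_0$.

Suppose first that $4\nu r\le R$. If $Q_{\nu r}(z_1)\subset E_0$, use this cylinder as $Q$ in (4.3). Otherwise use $Q_{4\nu r}(z_0)$, where $z_0$ is the projection of $z_1$ onto $\{x_1=0\}$. In both cases Hölder's inequality gives
$$(e^q)_Q^{1/q}\le N\theta_1^\sigma(|D^2u|^{\bar q})_Q^{1/\bar q}+(h^q)_Q^{1/q}.$$

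Suppose next that $4\nu r>R$. Cover $Q_{2r}(z_1)$ by cylinders of radius $\min(r,R)$ centered in $\bar E_0$ and their reflections, with total volume at most $N|Q_{2r}|$. Patching gives measurable $a$ and $\beta\le K$ with
$$|L_au|\le\beta|D^2u|+h\ \text{ in }Q_{2r}(z_1),\qquad(\beta)_{Q_{2r}(z_1)}\le N\theta_1.$$
We then bound $(U)_{Q'}$ by the rescaled form of (4.1) and the same Hölder inequality.

Let $U^\#$ and $\mathbb M$ be the sharp and maximal functions over cylinders in $E$. The two cases give
$$U^\#\le N\big(\nu^{d+2}\theta_1^{\sigma\gamma}+\nu^{-\alpha\gamma}\big)\big(\mathbb M|D^2u|^{\bar q}\big)^{\gamma/\bar q}+N\nu^{d+2}(\mathbb Mh^q)^{\gamma/q}+N(\nu/R)^{2\gamma}(\mathbb Mu)^\gamma.$$
Apply the Fefferman–Stein theorem in $L_{p/\gamma}$ and the maximal theorem. Choose $\nu$ large and then $\theta_1$ small, and absorb the first term. ∎

**Proposition 4.3.** *For $p>p_0$ there is $\theta=\theta(d,\delta,p)\in(0,1)$ with the following property. Let $b,c$ be as in Theorem 1(i), let $u\in\mathring W^{1,2}_p(\Pi)$, and put $h=b|Du|+c|u|+f$. Suppose that for each $Q=Q_r(z_0)$ with $z_0\in(0,T]\times\Omega$ and $r\le R_1$, there are $\bar F\in\mathcal C_\delta$ and $0\le\beta\le2d/\delta$ such that*
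$$\int_{Q\cap\Pi}\beta\le3\theta|Q|,\qquad|u_t-\bar F(D^2u)|\le\beta|D^2u|+h\ \text{ in }Q\cap\Pi.$$
*Then $\|u\|_{W^{1,2}_p}\le N\|f\|_{L_p}$, where $N=N(d,\delta,p,R_1,\Omega,T,b,c)$.*

*Proof.* Extend $u$ and $h$ by zero for $t<0$, and work on $t<S$, where $S\le T$. Take a finite smooth partition of unity on $\bar\Omega$. We arrange that each member $\zeta$ is supported either in $\Omega$ or in a boundary chart. After a rotation, the chart is $y=(x_1-\psi(x'),x')$, with $\psi\in C^{1,1}$ and $|D\psi|\le\theta$. For interior members put $y=x$.

Consider a cylinder of radius $r\le R\le R_1/4$ in the $y$ variables that meets $\{\zeta>0\}\cap\Pi$. Its preimage lies in some $Q_{4r}(t_0,x_*)$ with $x_*\in\Omega$ and $\lambda:=\zeta(x_*)>0$. Take $\bar F$ and $\beta$ for this larger cylinder, and put $\bar F_\lambda(M)=\lambda\bar F(M/\lambda)\in\mathcal C_\delta$. Then
$$|\zeta\bar F(M)-\bar F_\lambda(\zeta M)|\le N|\zeta-\lambda|\,|M|.$$
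Hence $v=\zeta u$ satisfies
$$|v_t-\bar F_\lambda(D_y^2v)|\le N_1(\beta+\theta)|D_y^2v|+h+N_2\big(R|D^2u|+|Du|+|u|\big).$$
Here $N_1=N_1(d,\delta)$, and $N_2$ is independent of $R$ and $S$. The left side vanishes a.e. where $\zeta=0$ or $t<0$.

If $\theta=\theta(d,\delta,p)$ is small, Proposition 4.2 applies to $v$. Sum over the partition, and then fix $R$ small enough to absorb the term $R|D^2u|$. Using $|u_t|\le N|D^2u|+h$ and interpolation, we obtain on $\Pi_S=(0,S)\times\Omega$
$$\|u\|_{W^{1,2}_p}\le N\big(\|h\|_{L_p}+\|u\|_{L_p}\big).$$

Split $b$ and $c$ into bounded parts and parts of small norm in $L_{q_1}$ and $L_{q_2}$. Sobolev embedding on $(S-T,S)\times\Omega$ and interpolation give
$$\|b|Du|+c|u|\|_{L_p}\le\epsilon\|u\|_{W^{1,2}_p}+N_\epsilon\|u\|_{L_p},$$
uniformly in $S$. Consequently,
$$\int_\Omega|u(S)|^p\le N\|u\|^p_{W^{1,2}_p(\Pi_S)}\le N\|f\|_{L_p(\Pi)}^p+N\int_0^S\!\!\int_\Omega|u|^p.$$
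Gronwall's inequality completes the proof. ∎

## 5. Completion of Theorems 1 and 2

### 5.1. Proof of Theorem 1(a)

*Reduction to $g=0$.* Replace $H$ by $H(s+g,\xi+Dg,M+D^2g,z)-g_t$. This adds $|g_t|+N|D^2g|+b|Dg|+c|g|$ to $f$. In case (ii), $g$ is uniformly continuous. After decreasing $R_0$, (H2) then holds with $2\theta$ and $\omega(2\,\cdot)$ in place of $\theta$ and $\omega$.

*Approximation.* Put $H^0=H(s,\xi,0,z)$. By (H2), $|H^0|\le b|\xi|+c|s|+f$. Let $T_n$ denote truncation at $\pm n$, and define
$$H_n=\max\{H-H^0+T_nH^0,\ \mathcal M^+-n\}.$$
By (F4), the equation with $H_n$ has a solution $u_n\in\mathring W^{1,2}_{p+d+2}(\Pi)$.

The function $H_n$ satisfies (H1) and (H2), with models $\max\{\bar F,\mathcal M^+-n\}\in\mathcal C_\delta$ and with $b,c,f$ doubled. By ellipticity, the coefficient of $|M|$ in (H2) can be truncated at $2d/\delta$. In case (i), Proposition 4.3 therefore gives $\|u_n\|_{W^{1,2}_p}\le N\|f\|_{L_p}$.

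*Passage to the limit.* This step uses only the boundedness of $u_n$ in $W^{1,2}_p$. Along a subsequence, $u_n\to u$ weakly in $\mathring W^{1,2}_p$, and $(u_n,Du_n)\to(u,Du)$ in $L_p$ and a.e. Set
$$e_n=\partial_tu_n-H(u,Du,D^2u_n,z).$$
For a.e. $z$, we have $H_n(u_n,Du_n,M,z)\to H(u,Du,M,z)$ locally uniformly in $M$. Since $D^2u_n$ is bounded in $L_p$, it follows that $e_n\to0$ in measure. As $e_n$ is bounded in $L_p$, it tends to zero in $L_q$ for $p_0<q<p$.

For suitable measurable $a$, we have $L_a(u_n-u_k)=e_n-e_k$. By (4.1), $D^2u_n$ is locally Cauchy in measure, so it converges in measure to $D^2u$. Hence $\partial_tu_n\to H(u,Du,D^2u,z)$ in measure, and $u$ solves (1.1). This proves case (i).

*Case (ii).* It suffices to show that the $u_n$ are equicontinuous. We can then take $s_0=u_n(z_0)$ in (H2), apply Proposition 4.3 with $R_1$ independent of $n$, and pass to the limit as above.

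Each $u_n$ solves a linear equation
$$L_au_n-\mathbf b\cdot Du_n-\mathbf c\,u_n=h_n,$$
with $|h_n|\le2f$ and with $|\mathbf b|,|\mathbf c|\le K_0$ for some $K_0$ independent of $n$. Mollify the coefficients and move the error into $h_n$. We may then assume that the coefficients are smooth and that $\|h_n\|_{L_p}\le2\|f\|_{L_p}+1$.

For $m\ge1$, split $u_n=u'+u''$, where $u'$ and $u''$ have zero data and right-hand sides $h'=h_n1_{|h_n|\le m}$ and $h''=h_n-h'$. By (F1), $u'$ has Hölder norm at most $Nm$.

Choose $\max\{p_0,(d+2)/2\}<q<p$. By case (i), the equation
$$\phi_t=\mathcal M^+(D^2\phi)+K_0(|D\phi|+|\phi|)+|h''|$$
has a solution in $\mathring W^{1,2}_q$. By (F1) and Sobolev embedding,
$$|u''|\le\phi\le N\|h''\|_{L_q}\le Nm^{1-p/q}.$$
Since $m$ is arbitrary, the $u_n$ are equicontinuous. ∎

**Proof of the Corollary.** Let $p>\max\{p_0,(d+2)/2\}$. For smooth $a$, the function $w$ lies below the solution of $\phi_t=\mathcal M^+(D^2\phi)+(L_aw)^+$. Theorem 1 and Sobolev embedding give the estimate, and mollification extends it to measurable $a$.

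Conversely, the estimate implies Lemma 3.1(b). It also implies $\mathring W^{1,2}_p\subset L_\infty$, which requires $p>(d+2)/2$. ∎

### 5.2. The lower bound in Theorem 2

We use a staircase laminate as in [20]. The case $d=1$ is due to Dong and Li [8]. If $p>p_0$, Proposition 4.2 with $\beta=0$ and $R\to\infty$ gives
$$\int|D^2u|^p\le N\int|u_t-\mathcal M^+(D^2u)|^p,\qquad u\in C_c^\infty(\mathbb R^{d+1}).\tag{5.1}$$

Consider diagonal Hessians, with coordinates $(u_t,u_{11},\dots,u_{dd})$. Start from the Dirac mass at $0$. Finitely many times, split an atom into two atoms along a coordinate direction, preserving its barycenter. Then (5.1) also holds for integration against the resulting measure.

To see this, take a box on which $(u_t,D^2u)$ is constant. Add $\chi j^{-1}Y'(jt)$ or $\chi j^{-2}Y(jx_i)$ to $u$. Here $\chi$ is a cutoff equal to $1$ on most of the box, $Y$ is smooth and periodic, $Y''$ is a smoothed two-valued function, and $j$ is large. The derivatives remain bounded. Outside a set of arbitrarily small measure, they take the two prescribed values on finite unions of boxes, in nearly the prescribed proportions. Iterating proves the assertion.

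After $d+1$ splittings there is an atom at $V=(1,-1,\dots,-1)$. Starting from an atom $sV$, split once in each coordinate, beginning with $u_t$. In the continuing branch, that coordinate is multiplied by $1+\epsilon$. In the other branch it moves in the opposite direction until $u_t=\mathcal M^+(D^2u)$, and that branch stops.

The stopping values are $-d\delta s$ for $u_t$ and $(\delta+(d-1)\delta^2+O(\epsilon))s$ for $u_{ii}$. So the fraction of mass reaching $(1+\epsilon)sV$ is
$$1-\epsilon\Big(\frac1{1+d\delta}+\frac d{1+\delta+(d-1)\delta^2}\Big)+O(\epsilon^2)=:(1+\epsilon)^{-p_\epsilon}.$$

Repeat this $n$ times and take $p=p_\epsilon$. The right side of (5.1) is independent of $n$, while each round adds the same positive amount to the left side. Hence $p_\epsilon\le p_0$. Letting $\epsilon\to0$ proves the lower bound. ∎

## 6. Measurable dependence on time

It suffices to construct $u$ for $d=2$. For $d>2$, add $\sum_{i>2}M_{ii}$ to $F$.

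The construction alternates two procedures. The first steers the solution close to the cubic $x_1x_2^2$. The second turns this cubic into a narrow ridge. Forming ridges alternately in the two coordinate directions makes the Hessian grow geometrically.

### 6.1. Moves

Put $\alpha=1-4/p>1/2$, and fix an integer $k\ge8$ with
$$2+54/k<4(1+\alpha)/3.\tag{6.1}$$
Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\|v\|_*=\sup|v|\langle x\rangle^{-k}$. We transform continuous functions of polynomial growth on $\mathbb R^2$ by two kinds of moves.

- **Evolution.** Solve $v_t=G(D^2v)$, where $G\in\mathcal C_{1/2}$, for a time at most $1$.
- **Rescaling.** Replace $v$ by $\lambda^{-1}(v(x_0+Ax)-P(x))$, where $A$ is invertible, $\lambda>0$, and $P$ is a polynomial of degree at most $2$.

A *zoom by $\kappa$* is a rescaling with $x_0=0$, $A=\kappa I$ and $\lambda=\kappa^3$.

By (F3) and exhaustion, each evolution has a solution of polynomial growth, classical for $t>0$. The comparison principle holds in this class. Let $\varpi$ be one of the weights $1$, $\langle x_1\rangle$, $\langle x\rangle^k$, and let $\tilde v$ be classical and of polynomial growth. Since $|D^2\varpi|\le N\varpi$, the inequalities $|v(0)-\tilde v(0)|\le e_0\varpi$ and $|\tilde v_t-G(D^2\tilde v)|\le e_1\varpi$ imply
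$$|v(t)-\tilde v(t)|\le N(e_0+e_1t)\varpi,\qquad t\le1.\tag{6.2}$$

A sequence of moves defines a solution in the original variables. Suppose the current function is $v=\lambda^{-1}(u(x_0+Ax)-P)$ with $A=\rho A'$. Up to an additive function of time, evolving $v$ for time $s$ amounts to evolving $u$ for time $\rho^2s$ with
$$F(M)=\lambda\rho^{-2}\Big[G\big(\lambda^{-1}(A^TMA-D^2P)\big)-G\big(-\lambda^{-1}D^2P\big)\Big].\tag{6.3}$$
This operator is convex and vanishes at $0$. Its ellipticity constant depends only on $A'$.

### 6.2. Steering to a cubic

Call a cubic form $C$ *nondegenerate* if the linear map $x\mapsto D^2C(x)$ is injective. Equivalently, $C$ is not the cube of a linear form.

**Lemma 6.1.** *Let $C$ be nondegenerate. There is $\eta_0>0$, locally uniform in $C$, such that the following holds. If $\|v-C\|_*\le\eta\le\eta_0$, then two evolutions and a zoom by $\eta^{1/k}$ produce $v'$ with $\|v'-C\|_*\le\eta^{3/2}$.*

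*Proof.* Run the heat equation for time $1$. Up to a linear function, the result is $C+e$, where $|D^je|\le N\eta\langle x\rangle^k$ for $j\le2$.

Let $J$ be a linear map with $J(D^2C(x))=x$. Choose $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. Choose a smooth convex $\psi$, equal to $|x|^2$ on $B_2$, with bounded first and second derivatives. Define
$$g=\mu\psi-\frac{\chi e}{K\eta},\qquad G(M)=\operatorname{tr}M+g(JM)-g(0).$$
Take $\mu>0$ small and then $K$ large, both independent of $\eta$. Then $g$ is convex and $G\in\mathcal C_{1/2}$.

Evolve by $G$ for time $K\eta$, and compare with
$$\tilde v=C+e+tG(D^2C)=C+e+t\big(\Delta C+g-g(0)\big).$$
For $t\le K\eta$,
$$|\tilde v_t-G(D^2\tilde v)|\le N|D^2\tilde v-D^2C|\le N\eta\langle x\rangle^k.$$
By (6.2), the result is within $N\eta^2$ of $\tilde v(K\eta)$ in the norm $\|\cdot\|_*$. Up to a quadratic polynomial,
$$\tilde v(K\eta)=C+(1-\chi)e+K\eta\mu(\psi-|x|^2).$$
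The last two terms vanish on $B_1$. The total deviation from $C$ is therefore at most $N(\eta^2+\eta|x|^k)$. After the zoom it is at most $N\eta^{2-3/k}\langle x\rangle^k$, which suffices because $k\ge8$. ∎

**Lemma 6.2.** *Let $C_*=x_1x_2^2$ and $C_0=c_2x_1^3+c_1x_2^3$, where $c_1c_2\ne0$. For every sufficiently small $\eta_0$ there is $c>0$ such that the following holds for all $\eta\in(0,\eta_0)$. Any $v$ with $\|v-C_0\|_*\le\eta_0$ can be transformed into $v'$ with $\|v'-C_*\|_*\le\eta$, by evolutions and by zooms whose product $\sigma$ satisfies $c\eta^{3/k}\le\sigma\le1$. The number of moves and the zoom factors do not depend on $v$.*

*Proof.* The cubics on the segment from $C_0$ to $C_*$ have no $x_1^2x_2$ term and are not multiples of $x_1^3$ or $x_2^3$. They are therefore nondegenerate. Take $\eta_0\le1/4$ valid in Lemma 6.1 along the whole segment.

Each application of that lemma reduces the error from $\eta_0$ to at most $\eta_0/2$, after which we move the target a distance at most $\eta_0/2$. After a fixed number of steps, the target is $C_*$.

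Now iterate Lemma 6.1 with $\eta_j=\eta_0^{(3/2)^j}$, stopping at the first $n$ with $\eta_n\le\eta$. These zooms have product $\prod_{j<n}\eta_j^{1/k}\ge\eta_{n-1}^{3/k}\ge\eta^{3/k}$. ∎

### 6.3. Forming a ridge

**Lemma 6.3.** *There are $c_1,c_2\ne0$ with the following property. For every $\eta_0>0$ there are $\kappa\in(0,1)$ and arbitrarily small $\varepsilon>0$ for which a fixed finite sequence of moves takes every $v$ with $\|v-C_*\|_*\le\varepsilon^3$ to a function $v'$ with*
$$\|v'-c_1x_1^3-c_2x_2^3\|_*\le\eta_0.$$
*With $\tau=|\log\varepsilon|^{-4}$, the total rescaling has $A=\kappa\operatorname{diag}(\varepsilon,\varepsilon^{1/3})$ and $\lambda=\kappa^3\varepsilon\tau$.*

*Proof.* First take $v=C_*$. Let $B(t,y)$ solve $B_t=B_{yy}+y^+$ with $B(0)=0$. Duhamel's formula gives
$$|B(\tau,y)-\tau y^+|\le N\tau^{3/2},\qquad0\le B(\tau,y)\le N\tau e^{y/\sqrt\tau}.\tag{6.4}$$

*Step 1.* Evolve by $v_t=\Delta v+\frac12(v_{12})^+$ for time $\tau$. The result is $x_1x_2^2+2\tau x_1+B(\tau,x_2)$. Subtract the linear term, put $x_1=\varepsilon X$ and $x_2=y$, and divide by $\varepsilon$. We obtain
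$$V(0)=Xy^2+B(\tau,y)/\varepsilon.$$

*Step 2.* Evolve by $V_t=\Delta V+\frac12(V_{yy})^+$, in the variables $(X,y)$, for time $\tau$. Let $h(t,y)$ solve the same equation with $h(0)=B(\tau,\cdot)$. Comparing $h/\tau$ with $\frac12(y+\sqrt{y^2+\tau})$ by (6.2) gives
$$|h(\tau,y)/\tau-y^+|\le N\sqrt\tau.\tag{6.5}$$
Define
$$V^0=Xy^2+2tX+B(t,X),\qquad V^1=Xy^2+2tX+h/\varepsilon,\qquad W=\frac{V(\tau)-V^1(\tau)}\tau.$$
The function $W$ has three properties.

1. $|W|\le N\langle X\rangle$. Indeed, $V^1$ satisfies the equation with error at most $|X|$, so (6.2) applies.

2. $W$ is convex in $X$. By convexity of the operator, the average of two opposite $X$-translates of $V$ is a supersolution. It has the same initial datum as $V$, so it lies above $V$. Also, $V^1$ is affine in $X$.

3. For $y<0$, $W(X,y)\to X^+$ as $\varepsilon\to0$. Indeed, $V^0$ is an exact solution. By (6.4) and comparison, both $V-V^0$ and $h/\varepsilon$ lie between $0$ and $N\tau\varepsilon^{-1}e^{y/\sqrt\tau+2t/\tau}$. For fixed $y<0$ and $t=\tau$, this bound is $o(\tau)$.

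*Step 3.* Run the heat equation for time $1$. Up to an affine function, the result is
$$Xy^2+\tau\widetilde W(X,y)+\tau\varepsilon^{-1}\tilde h(y),\qquad\widetilde W=e^\Delta W,\quad\tilde h=e^{\partial_y^2}\big(h(\tau)/\tau\big).$$
By (6.5), $|\tilde h^{(4)}|\le N$ and $\tilde h'''(-1)\to6c_2>0$. Here $6c_2$ is the derivative at $-1$ of the heat kernel at time $1$.

By property 1, $|D^j\widetilde W|\le N_j\langle X\rangle$ for all $j$. Along a sequence $\varepsilon\to0$, the functions $\widetilde W$ therefore converge locally smoothly. Let $\varphi(X)$ be the limit on the line $y=-1$. It has at most linear growth.

Properties 2 and 3 and Fatou's lemma give $\varphi(1)+\varphi(-1)-2\varphi(0)>0$. Thus $\varphi$ is not a polynomial of degree at most $2$. Choose $X_0$ with $6c_1:=\varphi'''(X_0)\ne0$.

*Step 4.* Substitute $X=X_0+\kappa x_1$ and $y=-1+\kappa\varepsilon^{1/3}x_2$. Subtract the Taylor polynomial of degree $2$ at $x=0$, and divide by $\kappa^3\tau$.

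The term $Xy^2$ becomes $\varepsilon^{2/3}\tau^{-1}x_1x_2^2$, which tends to zero. The cubic Taylor parts of the other two terms tend to $c_1x_1^3$ and $c_2x_2^3$. Their remainders are at most $N\kappa\langle x\rangle^5$. Choose $\kappa$ small and then $\varepsilon$ small along the sequence, so that the total error is at most $\eta_0/2$.

Finally, apply the same moves to any $v$ with $\|v-C_*\|_*\le\varepsilon^3$. By (6.2), the result changes by at most $N\varepsilon^3/(\kappa^3\varepsilon\tau)$, which tends to zero. ∎

### 6.4. Proof of Theorem 3

Take $c_1,c_2$ from Lemma 6.3. Then fix a small $\eta_0$ as in Lemma 6.2, and then $\kappa$. A *cycle* consists of Lemma 6.2 with $\eta=\varepsilon^3$, followed by Lemma 6.3 and the interchange of $x_1$ and $x_2$. It maps the set $\{\|v-C_0\|_*\le\eta_0\}$ into itself.

Two cycles have total matrix $rI$ and total amplitude $\Lambda$, where
$$r=(\sigma\kappa)^2\varepsilon^{4/3}\le\varepsilon^{4/3},\qquad\Lambda=(\sigma\kappa)^6\varepsilon^2\tau^2\ge c\,\varepsilon^{2+54/k}\tau^2.$$
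By (6.1), we can fix $\varepsilon$ so small that $\Lambda>r^{1+\alpha}$.

Start with $C_0$ and repeat the cycle indefinitely. During the $n$th pair of cycles, the matrices in (6.3) have the form $r^nA'$, with $A'$ in a fixed finite set. All the operators therefore belong to one class $\mathcal C_\delta$, and this pair lasts at most $Nr^{2n}$. We obtain a solution $u$ and a convergent sequence $(t_n,x_n)$ with
$$u(t_n,x_n+r^nx)=\Lambda^nv_n(x)+P_n(x),\qquad\|v_n-C_0\|_*\le\eta_0,\quad\deg P_n\le2.$$

For small $\eta_0$, the third difference of $v_n$ at $0$ with step $(1,0)$ is at least $c_2$. Hence
$$[Du(t_n)]_{C^\alpha(B_{4r^n}(x_n))}\ge c\,(\Lambda r^{-1-\alpha})^n\to\infty.\tag{6.6}$$
After a spatial translation and a parabolic dilation, $(t_n,x_n)\to(1,0)$.

Comparison, applied to $u$ and to its spatial difference quotients, bounds $u$ and $Du$ on bounded sets. The Hessian is locally bounded for $t<1$, by induction over the intervals on which $F$ is constant. Indeed, suppose it is locally bounded at the initial time $t'$ of such an interval. Barriers then give, locally,
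$$|u(t,x)-u(t',x_0)-Du(t',x_0)\cdot(x-x_0)|\le N(|x-x_0|^2+t-t').$$
The rescaled estimate (F3) bounds the Hessian locally on the whole interval.

If $D^2u\in L_p(Q_{1/2}(1,0))$, then $u\in W^{1,2}_p$ there. Sobolev embedding in two space variables makes $Du$ Hölder continuous with exponent $1-4/p=\alpha$, contradicting (6.6). This proves (a).

For (b), suppose that the estimate holds, and put
$$\Phi(\rho)=\int_{Q_\rho(1,0)\cap\{t<S\}}|D^2u|^p<\infty.$$
Let $1/2\le\rho<\rho'\le1$. Apply the estimate to $v=\zeta u$, where $\zeta=1$ on $Q_\rho(1,0)$ and $\zeta=0$ outside $Q_{\rho'}(1,0)$ for $t<1$. Since $v$ solves the equation on $Q_\rho(1,0)$,
$$\Phi(\rho)\le N\big(\Phi(\rho')-\Phi(\rho)\big)+N(\rho'-\rho)^{-2p}.$$
Thus $\Phi(\rho)\le\frac N{N+1}\Phi(\rho')+(\rho'-\rho)^{-2p}$. The standard hole-filling iteration bounds $\Phi(1/2)$ independently of $S$, which contradicts (a). ∎
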